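\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\R{\mathbb{R}}
\def\ep{\epsilon}

\begin{document}

\title{A short proof of the diffusion limit for the critical partner model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the partner model an SIS infection is passed only between partners, in a population of $N$ individuals who pair up and separate at random. Basak, Durrett, and Foxall proved that at the critical value the number of infected singles, with space and time scaled by $\sqrt N$, converges to a logistic Feller diffusion, from either a finite or an infinite initial value, and that the extinction time converges as well. We give a short proof of all three results. We use bounded coordinates in which infinity is an ordinary starting point. In these coordinates, state space collapse, the averaging of the number of singles, and extinction each follow from the drift of one explicit function. No stopping times or couplings are needed for the chain. The argument also removes two hypotheses on the initial state.
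\end{abstract}

\section{Introduction}

The partner model describes $N$ individuals, each of whom is healthy or infected and has at most one partner. Any two singles pair up at rate $r_+/N$, and a couple separates at rate $r_-$. An infected individual recovers at rate $1$, and infects a healthy partner at rate $\lambda$. Let $S$ and $I$ count the healthy and the infected singles, and let $J$, $K$, $L$ count the couples with two, one, and no infected members. Then $(S,I,J,K,L)$ is a finite Markov chain. The fraction of singles $y=(S+I)/N$ has equilibrium value $y_*\in(0,1)$, where
$$r_-(1-y_*)=r_+y_*^2. \qquad\text{We put }\rho=r_+y_*.$$

The model is due to Foxall, Edwards, and van den Driessche \cite{FED}, who defined its reproduction number as follows. Consider an infected single who recovers at rate $1$ and finds a healthy partner at rate $\rho$. Then $R_0$ is the mean number of infected individuals who leave this partnership when it ends, counted as $0$ if recovery precedes pairing. Let $\gamma$ and $\eta$ be the corresponding means for a couple that starts with two infected members and with one, respectively. Conditioning on the first jump gives
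\begin{equation}\label{first}
(1+\rho)R_0=\rho\eta,\qquad (2+r_-)\gamma=2\eta+2r_-,\qquad (1+\lambda+r_-)\eta=\lambda\gamma+r_-.
\end{equation}
By \cite{FED}, the infection lasts for time $O(\log N)$ when $R_0<1$, and can last exponentially long when $R_0>1$. Foxall \cite{Fox} showed that the time scale is $\sqrt N$ when $R_0=1$. \emph{From now on we assume $R_0=1$.}

\medskip\noindent\textbf{Some notation.} Write $n=\sqrt N$. We always run time faster by the factor $n$, and set
\begin{gather*}
v_N(t)=(i_N,j_N,k_N)(t)=\frac1n(I,J,K)(nt),\qquad y_N(t)=y(nt),\qquad z_N=n(y_N-y_*),\\
h_N=i_N+\gamma j_N+\eta k_N,\qquad \tau_N=\inf\{t: v_N(t)=0\}.
\end{gather*}
We regard $v_N$ as a column vector, so $h_N=\ell v_N$ for the row vector $\ell=(1,\gamma,\eta)$. Define also
$$\beta=\frac{\lambda}{r_-+2},\qquad \alpha=\frac{r_-(2\beta+1)}{\rho+1},\qquad \pi=\frac{(\alpha,\beta,1)^{\sf T}}{\alpha+\gamma\beta+\eta},$$
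so that $\ell\pi=1$. Convergence in distribution on a time interval refers to the uniform norm. Our limits are continuous and the jumps of $v_N$ are $O(1/n)$, so one may equally use the Skorokhod topology, or interpolate and work with continuous paths.

\medskip
The result we reprove consists of Theorems 4, 5, and 6 of Basak, Durrett, and Foxall \cite{BDF}.

\begin{theorem}[\cite{BDF}]\label{old}
There are $\hat\mu,\hat\sigma>0$ such that the following hold for the diffusion $d\hat X=-\hat\mu\hat X^2dt+\hat\sigma\sqrt{\hat X}\,dB$ and all $0<\ep<T<\infty$.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item If $v_N(0)=x(\alpha,\beta,1)^{\sf T}+O(N^{-\delta})$ for some $x,\delta>0$, and $z_N(0)=O(1)$, then $i_N\Rightarrow\hat X$ on $[0,T]$, with $\hat X_0=\alpha x$.
\item If $h_N(0)\to\infty$ and $y_N(0)\to y_*$, then $i_N\Rightarrow \hat X$ on $[\ep,T]$, with $\hat X_0=\infty$.
\item In both cases $\tau_N$ converges in distribution to the time at which $\hat X$ hits $0$.
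\end{enumerate}
\end{theorem}

The proof in \cite{BDF}, which is the only one we know of, has seven steps. It confines the process by exponential martingale estimates, couples $z_N$ to a symmetric chain and analyzes the excursions of that chain, treats the descent from infinity separately, and obtains extinction from a dyadic decomposition followed by a branching process approximation. A simpler model shows how some of this can be avoided.

\medskip\noindent\textbf{Example: the critical contact process on the complete graph.} With the same scaling, the number $x$ of infected sites has drift $-x^2$ and diffusivity $x(2-x/n)$. These coefficients are unbounded, and the error $x^2/n$ is large when $x$ is of order $n$. Now put $\xi=1/(1+x)$. By Taylor's formula, the drift and diffusivity of $\xi$ are
$$(1-\xi)^2+2\xi^2(1-\xi)+O(1/n)\qquad\text{and}\qquad 2\xi^3(1-\xi)+O(1/n),$$
uniformly over the whole state space. The diffusion approximation for $\xi$ therefore holds from every starting point in $[0,1]$, including $\xi=0$, which is $x=\infty$.

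\medskip
We will do the same for the partner model. The limit of $h_N$ is the solution of
\begin{equation}\label{X}
dX_t=-\mu_*X_t^2\,dt+\sigma_*\sqrt{X_t}\,dB_t,
\end{equation}
with the positive constants given in \eqref{constants}. Started from $\infty$, it is the weak limit of the solutions started from $x\uparrow\infty$; see Lemma \ref{limit}. Let $\tau=\inf\{t:X_t=0\}$.

\begin{theorem}\label{main}
Suppose that $y_N(0)\to y_*$ and $h_N(0)\to x\in[0,\infty]$ in probability, and let $X_0=x$.
\begin{enumerate}[noitemsep,label=(\alph*)]
\item $v_N\Rightarrow X\pi$ on $[\ep,T]$ whenever $0<\ep<T<\infty$.
\item If $x<\infty$ and $v_N(0)\to x\pi$ in probability, then $v_N\Rightarrow X\pi$ on $[0,T]$.
\item $\tau_N\Rightarrow\tau$.
\end{enumerate}
\end{theorem}

Theorem \ref{old} follows on taking first coordinates: $\hat X=\pi_1X$, $\hat\mu=\mu_*/\pi_1$ and $\hat\sigma^2=\pi_1\sigma_*^2$. Part (b) needs no rate of convergence for the initial data. A few more lines give a second extension. Both were mentioned as possibilities in \cite{BDF}.

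\begin{theorem}\label{free}
For deterministic initial states with $h_N(0)\to\infty$, conclusions (a) and (c) hold with $X_0=\infty$, whatever the values of $y_N(0)$.
\end{theorem}

We use no lemma from \cite{BDF}, but we owe to that paper the variable $h_N$, the invariant ray, the division of the problem into collapse and averaging, and the use of the convergence criterion of Ethier and Kurtz \cite{EK}. The quantities $v_N/h_N$ and $1/h_N$, and a quadratic form measuring the distance to the ray, also appear there in individual steps. Our averaging step is an instance of the perturbed test function method of Kurtz \cite{Kurtz} and Papanicolaou, Stroock, and Varadhan \cite{PSV}; see \cite{KKP} for its use in reaction networks. Our extinction step uses the classical exponential test function for Feller's branching diffusion. Katzenberger \cite{Katz} gave a general theory of collapse onto a manifold, and Bansaye \cite{Ban} used changes of variable to study descent from infinity. For the contact process in the example, see Dolgoarshinnykh and Lalley \cite{DL} and Foxall \cite{Fox2}, and for the diffusion \eqref{X} see Lambert \cite{Lam}. What we add is a choice of coordinates and test functions for which the needed inequalities hold on the entire state space.

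\medskip\noindent\textbf{Workflow.} Dropping the subscript $N$, we work with the bounded variables
\begin{equation}\label{coords}
\xi=\frac1{1+h},\qquad w=\xi v,\qquad u=w-(1-\xi)\pi.
\end{equation}
Since $\ell w=1-\xi$, we have $\ell u=0$, and $u=0$ exactly when $v$ is on the ray $\R_+\pi$. There are four steps.
\begin{enumerate}[noitemsep]
\item Bound $z$, using the drift of $z^2$.
\item Show that $u\to0$, using the drift of $\|u\|^4+M_1h/n+M_2z^2/n^2$.
\item Average out the term containing $z$ in the drift of $\xi$, using a corrector of size $|z|/n$.
\item Show that a small infection dies out quickly, using the drift of $e^{-\theta(t)h}$.
\end{enumerate}
Section \ref{tools} records the general facts we need, and Section \ref{drifts} computes drifts. Section \ref{work} states the four steps as lemmas and deduces the theorems. The remaining sections prove the four lemmas.

\section{Martingale tools}\label{tools}

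Throughout, $N\ge16$. The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $\lambda,r_+,r_-$. They may change from line to line.

For functions $f,g$ of the state of the accelerated chain, let $\Delta f$ be the change of $f$ in a transition. Summing over transitions, define the drift and the covariance
$$\mu(f)=\sum \text{rate}\cdot\Delta f,\qquad \sigma(f,g)=\sum\text{rate}\cdot\Delta f\,\Delta g,$$
and the diffusivity $\sigma^2(f)=\sigma(f,f)$. For vector-valued $f$, let $\sigma^2(f)=\sum\text{rate}\cdot|\Delta f|^2$. We have the product rule
$$\mu(fg)=f\mu(g)+g\mu(f)+\sigma(f,g).$$
Since the state space is finite, $f(t)-f(0)-\int_0^t\mu(f)\,ds$ is a martingale with predictable quadratic variation $\int_0^t\sigma^2(f)\,ds$. If $f\ge0$ and $\mu(f)\le C/n$, then $f(t)+C(T-t)/n$ is a nonnegative supermartingale on $[0,T]$. Hence, for $0\le s\le T$ and $\delta>0$,
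\begin{equation}\label{max}
P\Big(\sup_{s\le t\le T}f(t)\ge\delta\Big)\le\frac{Ef(s)+CT/n}{\delta}.
\end{equation}
The next lemma is a special case of \cite[Chapter 7, Theorem 4.1]{EK}.

\begin{lemma}[Convergence criterion]\label{EKlem}
Let $a\ge0$ and $b$ be bounded continuous functions on $\R$ such that
\begin{equation}\label{Xi}
d\Xi_t=b(\Xi_t)\,dt-\sqrt{a(\Xi_t)}\,dB_t
\end{equation}
has a weak solution, unique in law, from every starting point. Let $\xi_N$ be c\`adl\`ag processes whose jumps are bounded by constants tending to $0$, and let $a_N\ge 0$ and $b_N$ be processes such that $M_N=\xi_N-\int_0^\cdot b_N\,ds$ and $M_N^2-\int_0^\cdot a_N\,ds$ are martingales. Suppose that, in probability, $\xi_N(0)\to\xi_0\in\R$ and for every $T$
$$\sup_{t\le T}\Big|\int_0^t\big(b_N-b(\xi_N)\big)ds\Big|+\sup_{t\le T}\Big|\int_0^t\big(a_N-a(\xi_N)\big)ds\Big|\to0.$$
Then $\xi_N\Rightarrow\Xi$ on every interval $[0,T]$, where $\Xi_0=\xi_0$.
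\end{lemma}

We will use it with
\begin{equation}\label{ab}
b(\xi)=\mu_*(1-\xi)^2+\sigma_*^2\xi^2(1-\xi),\qquad a(\xi)=\sigma_*^2\xi^3(1-\xi)\qquad(0\le\xi\le1),
\end{equation}
both extended to be constant on $(-\infty,0]$ and on $[1,\infty)$.

\begin{lemma}[The limit process]\label{limit}
With these coefficients, \eqref{Xi} has a solution, unique in law, and this law is continuous in the starting point. If $\Xi_0\in[0,1]$, then a.s.\ $0<\Xi_t\le1$ for all $t>0$, and $X=1/\Xi-1$ solves \eqref{X} on $(0,\infty)$ and is absorbed at $0$.
\end{lemma}

\begin{proof}
The coefficients are bounded, $b$ is Lipschitz, and $\sqrt a$ is H\"older of order $1/2$. So solutions exist, and are pathwise unique and unique in law by the Yamada--Watanabe theorem \cite[Sections 5.2--5.4]{KS}. Lemma \ref{EKlem}, applied to the solutions themselves, gives continuity in the starting point. The point $1$ is absorbing by uniqueness. On $(-\infty,0)$ the motion is deterministic and increasing, so that set cannot be entered.

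While $\Xi>0$, It\^o's formula shows that $X$ solves \eqref{X}. It is then a nonnegative local supermartingale and cannot reach $\infty$. Thus once $\Xi$ is positive it stays positive. Finally, $\Xi$ cannot vanish on a whole time interval, because $b(0)>0$.
\end{proof}

In particular, $\Xi_0=0$ gives the diffusion $X$ started from $\infty$.

\section{Drift and diffusivity}\label{drifts}

\textbf{Transitions.} Note that $0\le i\le h\le n$, $|z|\le n$, and $S/N=y_*+(z-i)/n$. The following transitions change $v$. In accelerated time each has rate $n^2q$.
$$
\begin{array}{l|c|c|c}
\text{transition} & q & n\,\Delta v & n\,\Delta h\\ \hline
I\to S & i & (-1,0,0) & -1\\
J\to K & 2j & (0,-1,1) & \eta-\gamma\\
K\to J & \lambda k & (0,1,-1) & \gamma-\eta\\
K\to L & k & (0,0,-1) & -\eta\\
J\to I+I & r_-j & (2,-1,0) & 2-\gamma\\
K\to S+I & r_-k & (1,0,-1) & 1-\eta\\
S+I\to K & \rho i+r_+i(z-i)/n & (-1,0,1) & \eta-1\\
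I+I\to J & r_+i(i-1/n)/(2n) & (-2,1,0) & \gamma-2
\end{array}
$$
Their total rate is at most $Cn^2h$. Summing over the table,
\begin{equation}\label{muv}
\mu(v)=nAv+O\big(i(1+|z|+i)\big),\qquad
A=\begin{pmatrix}-(\rho+1)&2r_-&r_-\\0&-(r_-+2)&\lambda\\ \rho&2&-(r_-+\lambda+1)\end{pmatrix}.
\end{equation}

\medskip\noindent\textbf{The matrix $A$.} With $R_0=1$, the equations \eqref{first} say that $\ell A=0$. The first of them gives $\eta>1$. Also $\eta<2$, since $\eta$ is the mean of a variable that is at most $2$ and can be $0$. The second equation makes $\gamma$ a proper convex combination of $\eta$ and $2$. Therefore $1<\eta<\gamma<2$, and $|\Delta h|\le2/n$.

The matrix $A$ is irreducible, has nonnegative off-diagonal entries, and has a positive left null vector. By the Perron--Frobenius theorem, applied to $A$ plus a large multiple of the identity, $0$ is a simple eigenvalue and the other two eigenvalues have negative real part. The first two rows of $A$ identify the right null vector as $\pi$. The plane $\Pi=\{u:\ell u=0\}$ is invariant under $A$ and does not contain $\pi$, so $e^{tA}$ decays exponentially on $\Pi$. We equip $\Pi$ with the inner product $\langle u,u'\rangle=\int_0^\infty (e^{tA}u)\cdot(e^{tA}u')\,dt$ and its norm $\|\cdot\|$. Then
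\begin{equation}\label{stable}
\langle u,Au\rangle=-\tfrac12|u|^2\le-c\|u\|^2\qquad(u\in\Pi).
\end{equation}

\medskip\noindent\textbf{The variable $h$.} As $\ell A=0$, only the nonlinear parts of the rates contribute to $\mu(h)$. The table gives
\begin{align}
\mu(h)&=c_1zi-c_2i^2+O(i/n),\label{muh}\\
\sigma^2(h)&=\nu v+O\big(i(1+|z|+i)/n\big),\qquad \sigma^2(h)\ge4c_0h.\label{sigh}
\end{align}
Here $c_1=r_+(\eta-1)$, $c_2=r_+(\eta-\gamma/2)>0$, and $\nu$ is the positive row vector
$$\nu=\Big(1+\rho(\eta-1)^2,\ \ 2(\gamma-\eta)^2+r_-(2-\gamma)^2,\ \ \lambda(\gamma-\eta)^2+\eta^2+r_-(\eta-1)^2\Big).$$
The lower bound in \eqref{sigh}, with a constant $c_0>0$, comes from the first four transitions. The constants in \eqref{X} are
\begin{equation}\label{constants}
\mu_*=c_2\pi_1^2,\qquad\sigma_*^2=\nu\pi.
\end{equation}

\medskip\noindent\textbf{The variable $z$.} It increases by $2/n$ at rate $n^3r_-(1-y)/2$ and decreases by $2/n$ at rate $n^3r_+y(y-1/N)/2$. With $\kappa=r_-+2\rho$, the equation for $y_*$ gives
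\begin{equation}\label{muz}
\mu(z)=-n\big(r_-+r_+(y+y_*)\big)z+r_+y=-n\kappa z+O(1+z^2),\qquad \sigma^2(z)\le Cn.
\end{equation}

\medskip\noindent\textbf{The bounded variables.} Recall \eqref{coords}, and note that $\xi i=w_1\le1$. A transition replaces $\xi$ by $\xi'=\xi/(1+\xi\Delta h)$, where $|\xi\Delta h|\le1/2$. Hence
\begin{align*}
\Delta\xi&=-\xi^2\Delta h+\xi^3(\Delta h)^2+O(\xi/n^3),\\
(\Delta\xi)^2&=\xi^4(\Delta h)^2+O(\xi/n^3),\\
\Delta w&=\xi'(\Delta v-w\Delta h)=\xi(\Delta v-w\Delta h)+O(\xi/n^2).
\end{align*}
In particular $|\Delta\xi|+|\Delta w|\le C\xi/n$. These variables jump at rate at most $Cn^2/\xi$, so an error $O(\xi/n^p)$ per jump contributes $O(n^{2-p})$ to a drift or diffusivity. Inserting \eqref{muv}, \eqref{muh} and \eqref{sigh}, we obtain on the whole state space
\begin{align}
\mu(\xi)&=-c_1z\xi w_1+c_2w_1^2+\xi^2\nu w+O\big((1+|z|)/n\big),\label{muxi}\\
\sigma^2(\xi)&=\xi^3\nu w+O\big((1+|z|)/n\big),\label{sigxi}\\
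\mu(w)&=nAw+O(1+|z|+i),\qquad\sigma^2(w)\le C.\label{muw}
\end{align}

\section{Workflow and diffusion limits}\label{work}

In the four lemmas below, $T$ is any fixed positive time and the initial states may be random.

\begin{lemma}[Step 1]\label{step1}
For any initial state,
\begin{equation}\label{z2}
Ez(t)^2\le e^{-2r_-nt}Ez(0)^2+C.
\end{equation}
If $y_N(0)\to y_*$ in probability, then $\sup_{t\le T}|z|/n\to0$ in probability and $E\int_0^T(1+z^2)/n\,ds\to0$.
\end{lemma}

\begin{lemma}[Step 2]\label{step2}
For any initial states and any $\ep\in(0,T)$, $\sup_{\ep\le t\le T}|u|\to0$ in probability. Under the hypotheses of Theorem \ref{main}(b), this also holds with $\ep=0$.
\end{lemma}

\begin{lemma}[Step 3]\label{step3}
If $y_N(0)\to y_*$ in probability, then $\sup_{t\le T}\big|\int_0^tz\xi w_1\,ds\big|\to0$ in probability.
\end{lemma}

\begin{lemma}[Step 4]\label{step4}
For any initial states and any $t,\ep>0$,
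$$\limsup_{N\to\infty}P\big(h(t)\le\ep^2,\ h(t+\ep)>0\big)\le C\ep.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Substitute $w=(1-\xi)\pi+u$ in \eqref{muxi} and \eqref{sigxi}. In terms of the functions \eqref{ab},
\begin{align*}
\mu(\xi)-b(\xi)&=-c_1z\xi w_1+O\big(|u|+(1+|z|)/n\big),\\
\sigma^2(\xi)-a(\xi)&=O\big(|u|+(1+|z|)/n\big).
\end{align*}
Since $u$ is bounded, Lemma \ref{step2} gives $\int_0^T|u|\,ds\to0$ in probability. Lemmas \ref{step1} and \ref{step3} handle the time integrals of the other terms. By Lemma \ref{EKlem}, $\xi\Rightarrow\Xi=1/(1+X)$ on $[0,T]$.

Next,
$$v=(1/\xi-1)\pi+u/\xi.$$
By Lemma \ref{limit}, $\Xi$ is a.s.\ bounded away from $0$ on $[\ep,T]$, and on $[0,T]$ if $x<\infty$. Parts (a) and (b) now follow from Lemma \ref{step2} and the continuous mapping theorem.

For (c), recall that $0$ is absorbing for both $h$ and $X$. Fix $t>0$. Since $h(t)\Rightarrow X_t$,
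$$\liminf_N P(\tau_N>t)=\liminf_NP(h(t)>0)\ge P(X_t>0)=P(\tau>t).$$
For $0<\ep<t$, Lemma \ref{step4} at time $t-\ep$ gives
$$\limsup_NP(\tau_N>t)\le\limsup_NP\big(h(t-\ep)\ge\ep^2\big)+C\ep\le P(\tau>t-\ep)+C\ep.$$
Letting $\ep\downarrow0$, we get $P(\tau_N>t)\to P(\tau>t)$ at every $t>0$ that is not an atom of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Let $t_N=(\log h(0))/(2n)$, which tends to $0$ because $h(0)\le n$. By \eqref{z2},
$$E(y_N(t_N)-y_*)^2\le h(0)^{-r_-}+C/N\to0.$$
The number of infected individuals always lies between $nh/2$ and $2nh$. Those infected at time $0$ avoid recovery up to time $t_N$ independently, each with probability $e^{-nt_N}=h(0)^{-1/2}$. So $2nh(t_N)$ is at least a binomial variable with mean at least $nh(0)^{1/2}/2$, and $h(t_N)\to\infty$ in probability. Theorem \ref{main} therefore applies to the chain restarted at $t_N$. Since $X$ is continuous on $(0,\infty)$ and $t_N\to0$, the time shift does not affect (a) or (c).
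\end{proof}

\section{Step 1: the number of singles}

\begin{proof}[Proof of Lemma \ref{step1}]
By \eqref{muz} and $|z|\le n$,
\begin{equation}\label{muz2}
\mu(z^2)=2z\mu(z)+\sigma^2(z)\le-2r_-nz^2+Cn.
\end{equation}
Taking expectations and solving the differential inequality gives \eqref{z2}. If $y_N(0)\to y_*$ in probability, then $Ez(0)^2/n^2\to0$ by bounded convergence. Now \eqref{max} with $f=z^2/n^2$ gives the claim about the supremum. Integrating \eqref{z2} gives $E\int_0^Tz^2/n\,ds\le Ez(0)^2/(2r_-n^2)+CT/n\to0$.
\end{proof}

\section{Step 2: collapse onto the invariant ray}

\begin{proof}[Proof of Lemma \ref{step2}]
We have $u=(\mathrm{Id}-\pi\ell)w$, and $\mathrm{Id}-\pi\ell$ commutes with $A$ because $A\pi=0$ and $\ell A=0$. So \eqref{muw} gives
$$\mu(u)=nAu+O(1+|z|+i),\qquad\sigma^2(u)\le C,\qquad|\Delta u|\le C/n.$$
By Taylor's formula,
$$\Delta\|u\|^4\le4\|u\|^2\langle u,\Delta u\rangle+C(\|u\|^2+n^{-2})\|\Delta u\|^2.$$
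Using \eqref{stable} and the boundedness of $u$, we find
$$\mu(\|u\|^4)\le-cn\|u\|^4+C\|u\|^2(1+|z|+i)+C/n^2.$$
We apply the inequality of arithmetic and geometric means to the middle term, and also to the term $c_1zi$ in \eqref{muh}. Together with \eqref{muz2}, this gives
\begin{align*}
\mu(\|u\|^4)&\le-cn\|u\|^4+C(1+z^2+i^2)/n,\\
\mu(h/n)&\le-c\,i^2/n+C(1+z^2)/n,\\
\mu(z^2/n^2)&\le-c\,z^2/n+C/n.
\end{align*}
Each line supplies a negative term that can absorb an error in the lines above it. Choose a large constant $M_1$, and then a large constant $M_2$, and set
$$\Psi=\|u\|^4+M_1h/n+M_2z^2/n^2.$$
Then $0\le\Psi\le C$ and
$$\mu(\Psi)\le C/n-cn\big(\|u\|^4+(i/n)^2+(z/n)^2\big).$$

The first coordinate of \eqref{coords} reads $\pi_1h=i-(1+h)u_1$, and $1+h\le2n$. So $h/n\le C(i/n+\|u\|)$, and hence $\Psi\le C(\|u\|+i/n+|z|/n)$. Since $i/n$ and $|z|/n$ are at most $1$, it follows that
\begin{equation}\label{Psi}
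\mu(\Psi)\le C/n-cn\Psi^4.
\end{equation}
By Jensen's inequality, $\psi(t)=E\Psi(t)$ satisfies $\psi'\le C/n-cn\psi^4$. Fix $\delta>0$. For large $N$ we have $\psi'\le-cn\delta^4/2$ whenever $\psi\ge\delta$, and so $\psi(\ep)\le\delta$ for large $N$. Thus $\psi(\ep)\to0$. By \eqref{Psi} we may apply \eqref{max} to $\Psi$ with $s=\ep$, which proves the first claim.

Under the hypotheses of Theorem \ref{main}(b), each term of $\Psi(0)$ tends to $0$ in probability. Then $\psi(0)\to0$, and we may take $s=0$.
\end{proof}

\section{Step 3: averaging}

\begin{proof}[Proof of Lemma \ref{step3}]
To leading order, the vector $z\xi w$ has drift $n(A-\kappa\,\mathrm{Id})z\xi w$. The matrix here is invertible, since $\kappa>0$ is not an eigenvalue of $A$. We therefore define the row vector $m$, and the functions $g$ and $p$, by
$$m=(1,0,0)(\kappa\,\mathrm{Id}-A)^{-1},\qquad g=\xi\,mw,\qquad p=zg/n.$$

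The function $g$ is bounded, $|\Delta g|\le C\xi/n$, and $g$ jumps at rate at most $Cn^2/\xi$. Since $|\Delta z|\le2/n$, we get $\sigma^2(g)\le C$ and $|\sigma(z,g)|\le C$. By \eqref{muxi}, $\mu(\xi)=O(1+|z|)$. The product rule, \eqref{muw} and $\xi i\le1$ then give
$$\mu(g)=n\xi\,mAw+O(1+|z|).$$
Using the product rule again, now with \eqref{muz},
$$\mu(p)=-z\xi\,m(\kappa\,\mathrm{Id}-A)w+O\big((1+z^2)/n\big)=-z\xi w_1+O\big((1+z^2)/n\big).$$
Also $|\Delta p|\le C|\Delta z|/n+|z||\Delta g|/n$, so
$$\sigma^2(p)\le C\big(\sigma^2(z)+z^2\sigma^2(g)\big)/n^2\le C(1+z^2)/n.$$

Let $M$ be the martingale part of $p$. We have shown that
$$\int_0^tz\xi w_1\,ds=p(0)-p(t)+M_t+O\Big(\int_0^t\frac{1+z^2}{n}\,ds\Big).$$
Here $|p|\le C|z|/n$, and Doob's inequality gives $E\sup_{t\le T}M_t^2\le CE\int_0^T(1+z^2)/n\,ds$. By Lemma \ref{step1}, every term on the right tends to $0$ in probability, uniformly on $[0,T]$.
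\end{proof}

\section{Step 4: extinction}

\begin{proof}[Proof of Lemma \ref{step4}]
With $c_0$ as in \eqref{sigh}, define for $t\le s\le t+\ep$
$$\theta(s)=\frac1{1/n+c_0(t+\ep-s)},\qquad F(s)=1-e^{-\theta(s)h(s)}.$$
Then $\theta'=c_0\theta^2$ and $\theta\le n$, so $|\theta\Delta h|\le2$. For $r\le2$ we have $e^{-r}\ge(1-r/2)^2=1-r+r^2/4$. Hence the drift of $F$, including the time derivative, is at most
$$e^{-\theta h}\Big(\theta'h+\theta\mu(h)-\tfrac14\theta^2\sigma^2(h)\Big)\le\theta e^{-\theta h}\mu(h)\le C(1+|z|)\,\theta he^{-\theta h}\le C(1+|z|).$$
The first inequality uses \eqref{sigh}, and the second uses \eqref{muh}.

On the event $D=\{h(t)\le\ep^2\}$ we have $F(t)\le\theta(t)h(t)\le\ep/c_0$. At the other end, $\theta(t+\ep)=n$, and $nh\ge1$ whenever $h>0$. So $F(t+\ep)\ge1/2$ on $\{h(t+\ep)>0\}$. Since $D$ is determined at time $t$,
$$\tfrac12P\big(D,\ h(t+\ep)>0\big)\le E[F(t+\ep);D]\le\frac{\ep}{c_0}+C\int_t^{t+\ep}\big(1+E|z(s)|\big)\,ds.$$
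By \eqref{z2}, $Ez(s)^2\le n^2e^{-2r_-nt}+C$ for $s\ge t$. The right side above is therefore at most $C\ep$ for large $N$.
\end{proof}

\end{document}
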